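\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Db}{\sD^b}
\newcommand{\modL}{\mathsf{mod}(\Lambda)}
\newcommand{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Hom}{Hom}

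\begin{document}

\title{Discreteness and cone finiteness via direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Broomhead, Pauksztello and Ploog which compares
discreteness of a triangulated category with cone finiteness. After adding a suitable direct
summand, all cones of morphisms between two fixed objects have the same cohomology classes.
This replaces the estimates of the original proof and removes its modularity hypothesis. As a
consequence, a cone finite category is discrete with respect to its length hearts and no others.
\end{abstract}

\begingroup\renewcommand\thefootnote{}%
\footnote{MSC 2020: 18G80, 16G10, 16E35}%
\addtocounter{footnote}{-1}\endgroup

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

\noindent
This note concerns finiteness conditions on a Hom-finite, Krull--Schmidt triangulated category
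$\sD$ with the heart $\sH$ of a bounded t-structure. N.~Broomhead, D.~Pauksztello and D.~Ploog
\cite{BPP} abstracted them from D.~Vossieck's discrete derived categories \cite{Vossieck}.
Counting objects up to isomorphism, the conditions are:
\begin{itemize}
\item $\sD$ is \emph{cone finite}: the morphisms between two given objects have finitely many cones;
\item $\sH$ is \emph{abelian discrete}: each class in $K_0(\sH)$ belongs to finitely many objects of $\sH$;
\item $\sD$ is \emph{$\sH$-discrete}: each sequence of classes $([H^i(D)])_{i\in\IZ}$ belongs to
      finitely many objects $D$ of $\sD$.
\end{itemize}
The central result of \cite{BPP}, Theorem~2.5 there, consists of three implications:
\begin{enumerate}[label=(\roman*)]
\item if $\sD$ is cone finite and $\sH$ is abelian discrete, then $\sD$ is $\sH$-discrete;
\item if $\sD$ is $\sH$-discrete, then $\sH$ is abelian discrete;
\item if $\sD$ is $\sH$-discrete and $\sH$ is modular, then $\sD$ is cone finite.
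\end{enumerate}
Here \emph{modular} means that the subobjects of any one object represent finitely many classes
in $K_0(\sH)$. We obtain all three, without modularity, as Theorem~\ref{thm:main}:

\begin{theorem*}
$\sD$ is $\sH$-discrete $\iff$ $\sD$ is cone finite and $\sH$ is abelian discrete.
\end{theorem*}

The new argument is the one for (iii). The original proof uses modularity to establish a lemma on
the classes of middle terms of exact sequences, and then limits the possible cohomology classes of
a cone degree by degree. We do not estimate these classes at all. Given a morphism $A\to B$ with
cone $C$, we write down an object $I$ such that
\[ C\oplus I\oplus\Sigma I \qquad\text{and}\qquad B\oplus\Sigma A \]
have \emph{equal} cohomology classes. Thus every cone is a summand of one of finitely many objects.
For (i) we use truncation, as \cite{BPP} does, but in the form of a single inclusion of sets.
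The whole proof needs only the Krull--Schmidt property and the basic formalism of t-structures.

The same device shows that `abelian discrete' may be replaced by `length category' in the theorem;
see Corollary~\ref{cor:length}. We also give brief proofs of the two other theorems of \cite{BPP},
on hom bounded and countable categories (Section~\ref{sec:cones}) and on co-t-structures
(Section~\ref{sec:cohearts}); these condense known ideas. Section~\ref{sec:algebras} recovers the
application to derived-discrete algebras. Like the original, that application needs one external
result about these algebras, on which nothing else in the note depends.

Let us describe the work closest to ours.

In \cite{YY}, L.~Yao and D.~Yang compare discreteness for t-structures and for co-t-structures,
and relate both to cone finiteness. Their hearts are module categories, and they control triangles
by inequalities of dimension vectors; see \cite[Lemmas~3.7 and~3.11]{YY}.

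T.~Adachi, Y.~Mizuno and D.~Yang show in \cite[Theorem~7.9]{AMY} that discreteness passes between
length hearts with finitely many simple objects. R.~Fushimi and B.~Xing \cite{FX} use this in their
classification of derived-discrete graded algebras.

Adding a summand of the form $I\oplus\Sigma I$ is a familiar step in K-theory, for instance in
R.~Thomason's classification of dense subcategories \cite{Thomason}. We do not know of an earlier
use of it for the present problem.

\section{Cone finiteness and extension products} \label{sec:cones}

\noindent
Throughout, $\kk$ is a field and $\sD$ is an essentially small, Hom-finite, Krull--Schmidt
$\kk$-linear triangulated category. These are the standing assumptions of
\cite[Definitions~1.1 and~2.1]{BPP}. Objects are always counted up to isomorphism. By
Krull--Schmidt, an object has only finitely many direct summands, and the powers $X^{\oplus n}$ of a
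nonzero object $X$ are pairwise non-isomorphic.

For sets of objects $\sX$ and $\sY$, let $\sX*\sY$ be the set of objects $D$ occurring in a triangle
$X\to D\to Y\to\Sigma X$ with $X\in\sX$ and $Y\in\sY$. This product is associative by the
octahedral axiom \cite[Lemme~1.3.10]{BBD}. The cones of morphisms $A\to B$ form the set
$B*\Sigma A$.

\begin{definition}
The category $\sD$ is \emph{cone finite} if $B*\Sigma A$ is finite for all $A,B\in\sD$. It is
\emph{hom $1$-bounded} if $\dim\Hom(A,B)\leq1$ whenever $A$ and $B$ are indecomposable. A
\emph{classical generator} is an object lying in no proper thick subcategory.
\end{definition}

So in a cone finite category, any product $\sX_1*\cdots*\sX_n$ of finite sets is finite.

The next result, with the idea of its proof, is from \cite[Theorem~1.2]{BPP}. We include it for
completeness and do not use it later.

\begin{theorem} \label{thm:general}
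\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\sD$ is hom $1$-bounded, then it is cone finite.
\item If $\sD$ is cone finite and has a classical generator, then it has countably many objects.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $(B'\oplus B'')*\Sigma A\subseteq B'*(B''*\Sigma A)$, it suffices to show that
$B*\Sigma A$ is finite for indecomposable $B$ and arbitrary $A$. Write
$A=A_1\oplus\cdots\oplus A_n$ with indecomposable $A_j$. Two morphisms $A\to B$ vanishing on the
same summands $A_j$ differ by an automorphism of $A$ which rescales the summands. Hence there are at
most $2^n$ cones.

(ii) Let $G$ be a classical generator and $\sG_0=\{0,G\}$. Let $\sG_{n+1}\supseteq\sG_n$ consist of
the summands of shifts of cones of morphisms between objects of $\sG_n$. Each $\sG_n$ is countable.
Their union is a thick subcategory containing $G$, so it is $\sD$.
\end{proof}

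\section{Discreteness for hearts} \label{sec:hearts}

\noindent
Let $\sH$ be a \emph{bounded heart} in $\sD$, i.e.\ the heart of a bounded t-structure, with
cohomology functors $H^i\colon\sD\to\sH$. We use two standard facts \cite[\S1.3]{BBD}. Triangles
induce long exact cohomology sequences. Each object $D$ has cohomology in some finite range
$a\leq i\leq b$, and for any such range, successive truncation gives
\begin{equation} \label{eq:truncation}
  D\in\Sigma^{-a}H^a(D)*\Sigma^{-a-1}H^{a+1}(D)*\cdots*\Sigma^{-b}H^b(D).
\end{equation}
As usual, we identify $K_0(\sH)$ with $K_0(\sD)$.

\begin{definition}
For $c\in K_0(\sH)$ and a function $v\colon\IZ\to K_0(\sH)$, put
\[ \sH_c=\{H\in\sH\mid[H]=c\},\qquad
   \sD_v=\{D\in\sD\mid[H^i(D)]=v(i)\text{ for all }i\}. \]
The heart $\sH$ is \emph{abelian discrete} if every $\sH_c$ is finite, and $\sD$ is
\emph{$\sH$-discrete} if every $\sD_v$ is finite.
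\end{definition}

\begin{theorem} \label{thm:main}
$\sD$ is $\sH$-discrete $\iff$ $\sD$ is cone finite and $\sH$ is abelian discrete.
\end{theorem}

\begin{proof}
$(\Longrightarrow)$ We have $\sH_c\subseteq\sD_v$, where $v$ has the value $c$ in degree $0$ and
vanishes elsewhere. So $\sH$ is abelian discrete.

Now fix $A,B\in\sD$ and put $v(i)=[H^i(B\oplus\Sigma A)]$. Given $f\colon A\to B$ with cone $C$,
let $I^i$ be the image of $H^i(f)$, and form the finite sum $I=\bigoplus_i\Sigma^{-i}I^i$. The exact
sequences
\[ 0\to I^i\to H^i(B)\to H^i(C)\to H^{i+1}(A)\to I^{i+1}\to0 \]
give $[H^i(C)]+[I^i]+[I^{i+1}]=v(i)$ for all $i$. In other words,
\[ C\oplus I\oplus\Sigma I\in\sD_v. \]
The set $\sD_v$ is finite and independent of $f$, and each of its objects has finitely many
summands. Hence there are finitely many cones $C$.

$(\Longleftarrow)$ An object $H\in\sH$ of class $0$ is zero, because all its powers $H^{\oplus n}$
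lie in the finite set $\sH_0$. If $\sD_v$ is nonempty, then $v$ vanishes outside some interval
$[a,b]$, and therefore so does the cohomology of every object of $\sD_v$. By \eqref{eq:truncation},
\[ \sD_v\subseteq\Sigma^{-a}\sH_{v(a)}*\cdots*\Sigma^{-b}\sH_{v(b)}. \]
This is a product of finite sets in a cone finite category, hence finite.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains all three parts of \cite[Theorem~2.5]{BPP}. It also proves the
implication `$\Longrightarrow$' of \cite[Conjecture~2.7(iv)]{BPP}, namely that $\sH$-discrete
categories are cone finite. The converse fails; see Example~\ref{ex:Kronecker}.
\end{remark}

The proof of the main theorem is now complete, and we turn to consequences. The following lemma
adapts the argument of \cite[Lemma~6.4]{BPP1}.

\begin{lemma} \label{lem:length}
Let $G,H\in\sH$. If every subobject of $H$ is a summand of a power of $G$, then $H$ has finite
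length.
\end{lemma}

\begin{proof}
Let $U\subsetneq V$ be subobjects of $H$. As $V$ is a quotient of a power of $G$, some morphism
$G\to V$ does not factor through $U$. Thus $\dim\Hom(G,U)<\dim\Hom(G,V)$, and chains of subobjects
of $H$ have length at most $\dim\Hom(G,H)$.
\end{proof}

\begin{corollary} \label{cor:length}
$\sD$ is $\sH$-discrete $\iff$ $\sD$ is cone finite and $\sH$ is a length category.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $\sD$ is cone finite, and must show that $\sH$ is
abelian discrete if and only if it is a length category.

Let $\sH$ be abelian discrete and $H\in\sH$. Each subobject $U$ of $H$ is a summand of
$U\oplus H/U\in\sH_{[H]}$. So Lemma~\ref{lem:length} applies, with $G$ the sum of the finitely many
objects of $\sH_{[H]}$.

Conversely, let $\sH$ be a length category. By the Jordan--H\"older theorem, all objects of $\sH_c$
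have the same composition factors $S_1,\ldots,S_l$. Hence each lies in one of the finite sets
$S_{\sigma(1)}*\cdots*S_{\sigma(l)}$, where $\sigma$ is a permutation.
\end{proof}

In particular, once $\sD$ is discrete with respect to one bounded heart, it is discrete with respect
to precisely the length hearts.

\section{Hearts for derived-discrete algebras} \label{sec:algebras}

\noindent
In this section $\kk$ is algebraically closed, as in \cite{Vossieck}. A finite-dimensional algebra
$\Lambda$ is \emph{derived-discrete} if $\Db(\Lambda)$ is $\modL$-discrete. In
\cite[Proposition~3.2]{BPP}, discreteness for all other bounded hearts is deduced from the finiteness
of those hearts, which is quoted from \cite{BPP1}. We quote instead a result of C.~Zhang and Y.~Han
which involves only ordinary cohomology. T.~Aihara and T.~Honma derive silting-discreteness from a
similar bound in \cite[Appendix~A]{AH}.

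\begin{proposition}[{\cite[\S3]{ZH}}] \label{prop:ZH}
If $\Lambda$ is derived-discrete, then there is an $N$ such that $\dim H^i(X)\leq N$ for all
$i\in\IZ$ and all indecomposable $X\in\Db(\Lambda)$.
\end{proposition}

\begin{proposition} \label{prop:algebras}
Let $\Lambda$ be derived-discrete, of any global dimension, and let $\sH$ be a bounded heart in
$\Db(\Lambda)$. Then $\sH$ has finitely many indecomposable objects, and $\Db(\Lambda)$ is
$\sH$-discrete.
\end{proposition}

\begin{proof}
Here $H^i$ denotes ordinary cohomology, and $(\sD^{\leq0},\sD^{\geq0})$ is the t-structure with
heart $\sH$. Choose $w$ such that $\sD^{\geq-w}\cap\sD^{\leq w}$ contains the finitely many simple
modules; it then contains all of $\modL$. Let $0\neq X\in\sH$, and let $a$ and $b$ be the lowest and
highest degrees in which $X$ has cohomology. Truncation gives nonzero morphisms
\[ \Sigma^{-a}H^a(X)\to X \qquad\text{and}\qquad X\to\Sigma^{-b}H^b(X). \]
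As $\Sigma^{-a}H^a(X)\in\sD^{\leq a+w}$ and $\Sigma^{-b}H^b(X)\in\sD^{\geq b-w}$, we get
$-w\leq a\leq b\leq w$.

Together with Proposition~\ref{prop:ZH}, this leaves finitely many sequences $([H^i(X)])_i$ for
indecomposable $X\in\sH$. Since $\Lambda$ is derived-discrete, there are finitely many such $X$.
Taking $G$ to be their sum in Lemma~\ref{lem:length} shows that $\sH$ is a length category. Finally,
$\Db(\Lambda)$ is cone finite by Theorem~\ref{thm:main} for $\modL$, so it is $\sH$-discrete by
Corollary~\ref{cor:length}.
\end{proof}

\section{Discreteness for co-hearts} \label{sec:cohearts}

\noindent
Let $\sC$ be the co-heart of a bounded co-t-structure on $\sD$, so that $\Hom(\sC,\Sigma^i\sC)=0$
for $i>0$. By \cite[Proposition~1.5.6 and Theorem~5.3.1]{Bondarko}, every object of $\sD$ lies in an
\emph{ordered product}
\[ \Sigma^aC_a*\Sigma^{a+1}C_{a+1}*\cdots*\Sigma^bC_b \qquad(C_i\in\sC), \]
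and $K_0(\sD)$ is the split Grothendieck group of $\sC$. By Krull--Schmidt, an object of $\sC$ is
thus determined by its class. So \cite[Definition~4.1]{BPP}, which prescribes the classes $[C_i]$,
can be put as follows.

\begin{definition}
$\sD$ is \emph{$\sC$-discrete} if every ordered product is a finite set.
\end{definition}

The next result is \cite[Theorem~4.2]{BPP}, where $\sC$ is assumed to have an additive generator.
The inclusion \eqref{eq:sorting} below also appears in the proof of \cite[Lemma~3.12]{YY}.

\begin{theorem} \label{thm:cohearts}
$\sD$ is $\sC$-discrete $\iff$ $\sD$ is cone finite.
\end{theorem}

\begin{proof}
In a cone finite category, all products of objects are finite. For the other direction, let
$C,C'\in\sC$ and $j\geq i$. Then $\Hom(\Sigma^iC,\Sigma^{j+1}C')=0$, so
\[ \Sigma^jC'*\Sigma^iC=\{\Sigma^jC'\oplus\Sigma^iC\}\subseteq\Sigma^iC*\Sigma^jC'. \]
Hence in any product we may merge neighbouring factors with the same shift, and swapping neighbours
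that are out of order can only enlarge the product. If $B$ and $\Sigma A$ lie in ordered products
with terms $C_i$ and $C'_i$ respectively, where $a\leq i\leq b$, then sorting gives
\begin{equation} \label{eq:sorting}
  B*\Sigma A\subseteq\Sigma^a(C_a\oplus C'_a)*\cdots*\Sigma^b(C_b\oplus C'_b).
\end{equation}
The right-hand side is finite if $\sD$ is $\sC$-discrete.
\end{proof}

\section{An example} \label{sec:example}

\noindent
The condition on the heart in Theorem~\ref{thm:main} cannot be omitted, and
Proposition~\ref{prop:algebras} needs some assumption on the field.

\begin{example} \label{ex:Kronecker}
Let $\kk$ be finite and let $\Lambda$ be the Kronecker algebra, so that
$\sD=\Db(\Lambda)\simeq\Db(\coh\,\IP^1)$ by \cite{Beilinson}. All Hom sets are finite, hence $\sD$
is cone finite. By Corollary~\ref{cor:length}, it is $\modL$-discrete. However, the exact sequences
\[ 0\to\cO(n-1)\to\cO(n)^{\oplus2}\to\cO(n+1)\to0 \]
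show that the pairwise non-isomorphic bundles $\cO(n)\oplus\cO(-n)$, for $n\geq0$, all have class
$2[\cO]$. So the heart $\coh\,\IP^1$ is not abelian discrete, and $\sD$ is not discrete with respect
to it.

Consequently, parts (i) and (ii) of \cite[Conjecture~2.7]{BPP} fail over finite fields, as does the
implication `$\Longleftarrow$' of part (iv). This also corrects the entry `discrete hearts' for this
category in the table of \cite[\S5]{BPP}.
\end{example}

\end{document}
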